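\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
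\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bT}{\mathbf T}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Os}{\widetilde\Omega^{\Spin}}
\newcommand{\CS}{\mathrm{CS}}

\begin{document}

\title{Locality and the classification of Hamiltonian anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian anomaly is an extension of a gauge group by the circle valued functions of the gauge potential, and it defines a gerbe over the moduli space of connections. We call it local if it is defined covariantly on all Riemannian spin $n$-manifolds and if gauge transformations with disjoint supports commute in the graded sense. We classify local anomalies up to deformation, for every $n$ and every compact connected structure group $K$. When $K$ is simply connected and $n\le 10$ they form the Anderson dual of the reduced spin bordism of $BK$, and the bound on $n$ is sharp. In this range the bordism classification of anomalies thus follows from locality alone, without anomaly inflow or reflection positivity. In three space dimensions the local anomalies of such groups are generated by those of Faddeev--Mickelsson and of Witten.
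\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed spin manifold of dimension $n$, thought of as space at a fixed time, and let $K$ be a compact connected Lie group. The gauge group $\cG=C^\infty(M,K)$ acts on the affine space $\cA$ of gauge potentials. When chiral fermions are quantized, it is in general only an extension of $\cG$ by the abelian group $\Map(\cA,S^1)$ which acts on the Fock spaces. Such an extension is called a Hamiltonian anomaly. It can be read as a circle extension of the action groupoid $\cA\times\cG$, and hence as a gerbe over the moduli space of connections \cite{CMM}. For $n=1$ one obtains the central extensions of loop groups, and for $n=3$ the extension of Faddeev and Mickelsson \cite{Fa,Mi}.

Mickelsson and Wagner \cite{MW} relate these extensions to gerbes and to locally smooth third group cohomology. For $n=1$ and simply connected $K$ their picture is complete: the central extensions of the based loop group correspond to $\mathrm H^3_s(K,S^1)\cong \mathrm H^4(BK,\Z)$. In higher dimensions there are many more extensions. For instance, each character of $\pi_1(\cG)$ defines one on the identity component of $\cG$. One would like to know which of them are compatible with the locality of quantum field theory, and to have a list of these.

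There is an expected answer, which goes back to Kapustin \cite{Ka} and Freed--Hopkins \cite{FH}: anomalies should be classified by the Anderson dual of bordism. The theorems behind it \cite{FH,Yo,Gr} classify unitary, or reflection positive, invertible field theories in $n+2$ dimensions. That an anomaly comes from such a theory is the hypothesis of anomaly inflow; see \cite{Mo} for the passage from an invertible theory to a gerbe. The converse passage, from a gauge group extension to bordism invariants, has to our knowledge not been made. Local BRST cohomology \cite{BBH} gives the answer for Lie algebras, but it sees neither torsion nor the quantization of the coefficients. For loop groups the relevant locality condition is Waldorf's disjoint commutativity \cite{Wa,LW}. For lattice systems a homotopy theoretic approach starting from locality is being developed in \cite{KX}.

In this paper we start from the extensions themselves. We ask that they be defined covariantly on all Riemannian spin $n$-manifolds, compact or not, and that the lifts of two gauge transformations with disjoint supports commute in the graded sense (cf.\ Definition \ref{def:anomaly}). Nothing is assumed about manifolds of any other dimension. We compute the group $\An_n(K)$ of deformation classes of these \emph{local anomalies} for all $n$ and $K$, in terms of an explicit spectrum (cf.\ Theorem \ref{thm:main}). If $K$ is simply connected and $n\le10$, that is, in spacetime dimension at most eleven, the result is exactly the Anderson dual of reduced spin bordism, so that there is an exact sequence
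\begin{equation}\label{eq:intro}
0\to\Ext\bigl(\Os_{n+2}(BK),\Z\bigr)\to\An_n(K)\to\Hom\bigl(\Os_{n+3}(BK),\Z\bigr)\to0 .
\end{equation}
Every local anomaly therefore has an integral anomaly polynomial, the remaining freedom is a bordism invariant, and all these data occur. For $n=11$ the statement fails (cf.\ Theorem \ref{thm:bordism}).

This determines which gerbes over the moduli space of connections come from local anomalies (cf.\ Corollary \ref{cor:gerbes}). For $n=3$ it shows that the list consisting of the Faddeev--Mickelsson anomaly and Witten's anomaly \cite{Wi} is complete (cf.\ Theorem \ref{thm:three}). It also decides which of the global anomalies suggested by the group $\pi_{n+1}(K)$ are compatible with locality: precisely those which are bordism invariants (cf.\ Corollary \ref{cor:homotopy}). A statement of this kind was proposed for bosonic systems in \cite{We}, and for chiral fermions it is derived from anomaly inflow in \cite{DL,LT}.

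The proof rests on the observation that a local anomaly only sees the germ of a manifold along the support of a gauge transformation. Families of such germs need not be fibre bundles, and so they obey an $h$-principle. The use of Phillips' submersion theorem to identify a sheaf of manifolds with an infinite loop space is due to Madsen and Weiss \cite{MaW}, see also \cite{GMTW}, and we adapt their idea. Disjoint commutativity then turns an anomaly into a map of spectra, and the classical descent forms show that every topological type is realized.

Three limits of the result should be stated. We consider the gauge groups of trivial bundles, as in the applications in \cite{MW}. We classify up to isomorphism only in the flat case, and otherwise up to deformation. Finally, smoothness always means smoothness along finite-dimensional families. Our existence proof is independent of the Fock space construction, and we do not check the axioms for that construction.

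The plan is as follows. Section 2 collects the tools. In Section 3 we define local anomalies and express them as maps out of a simplicial stack of germs, whose homotopy type is determined in Section 4. Section 5 contains the classification and Section 6 the comparison with bordism. Section 7 is devoted to applications in gauge theory. A gluing lemma is proved in the Appendix.

\section{Preliminaries and notations}\label{sec:pre}

Throughout, $n\geq1$ and $K$ is a compact connected Lie group with Lie algebra $\mathfrak k$ and base point $1$. Gauge transformations act by $A^g=g^{-1}Ag+g^{-1}dg$. Manifolds are finite-dimensional, Hausdorff and second countable. We write $|Z_\bullet|$ for the homotopy colimit of a simplicial object, and $Z_{\ge0}$, $Z_{<0}$ for the truncations of a spectrum $Z$.

A \emph{sheaf} is a homotopy sheaf of spaces or spectra on the site of manifolds, and a \emph{stack} is a sheaf of groupoids. A sheaf of abelian groups, or a complex of them, is regarded as a sheaf of Eilenberg--MacLane spectra. The constant sheaf $\underline Z$ is given by $S\mapsto\Map(S,Z)$. The functor $Z\mapsto\underline Z$ has a left adjoint $\Pi$, the \emph{homotopy type}, which on sheaves of spaces preserves finite products \cite{BBP,BNV}. It sends the sheaf of continuous maps into a space to that space. Two sections of a sheaf of spaces $\mathcal F$ over $S$ are \emph{concordant} if they are the restrictions to $0$ and $1$ of a section over $S\times\R$. By \cite[Theorem 1.1]{BBP},
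\begin{equation}\label{eq:conc}
[S,\Pi\mathcal F]=\pi_0\mathcal F(S)/\text{concordance}.
\end{equation}

A symmetric monoidal stack $\mathcal C$ has a group completion $\mathcal C^{\rm gp}$. This is a sheaf of spectra such that maps $\mathcal C^{\rm gp}\to\mathcal E$ are the same as $E_\infty$-maps $\mathcal C\to\Omega^\infty\mathcal E$. By adjunction, $\Pi(\mathcal C^{\rm gp})$ is the connective spectrum associated with the $\Gamma$-space $\Pi\mathcal C$ in the sense of \cite{Se}. If all objects of $\mathcal C$ are invertible, then $\Omega^\infty\mathcal C^{\rm gp}=\mathcal C$, and we use the same letter for both.

The spectrum $I_{\R/\Z}$ is defined by $[Z,I_{\R/\Z}]=\Hom(\pi_0Z,\R/\Z)$, and the Anderson dual $I_\Z$ of the sphere is the fibre of $H\R\to I_{\R/\Z}$. We put $I^j(Z):=[Z,\Sigma^jI_\Z]$. There is a natural exact sequence
\begin{equation}\label{eq:uct}
0\to\Ext(\pi_{j-1}Z,\Z)\to I^j(Z)\to\Hom(\pi_jZ,\Z)\to0 .
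\end{equation}

We write $\bT_n=MT\Spin(n)$ for the Thom spectrum of the negative of the universal bundle over $B\Spin(n)$. Its $N$-th space $\mathrm{Th}_N$ is the Thom space of the normal bundle over the Grassmannian of spin $n$-planes in $\R^N$, and its lowest cell has dimension $-n$. Since $B\Spin(n)\to B\Spin$ is $n$-connected, the cofibre of $\bT_n\to\Sigma^{-n}M\Spin$ has cells only in positive dimensions.

Let $S$ be a closed manifold and $Y$ a pointed manifold. A \emph{formal family} over $S$ consists of a compact manifold $W$ of dimension $n+\dim S$, maps $q:W\to S$ and $f:(W,\partial W)\to(Y,*)$, a spin vector bundle $\xi$ of rank $n$ over $W$, and a stable isomorphism $TW\cong q^*TS\oplus\xi$. By the Pontryagin--Thom theorem, $[S,\Omega^\infty(\bT_n\wedge Y)]$ is the set of relative bordism classes of formal families.

We shall use the submersion theorem in its relative form \cite{Ph}, \cite[Section 7.2]{EM}. Let $C$ be a closed subset of a manifold $V$ such that every component of $V\setminus C$ has an exit to infinity. Then a bundle epimorphism $TV\to TX$ which is the differential of a map near $C$ is homotopic, through epimorphisms and relative to a neighbourhood of $C$, to the differential of a submersion $V\to X$.

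\section{On local extensions of gauge groups}

\begin{definition}
A \emph{family} over a manifold $S$ is a submersion $\pi:E\to S$ with $n$-dimensional fibres, together with a metric and a spin structure on the vertical tangent bundle $T_vE$, and a section $A$ of $T_v^*E\otimes\mathfrak k$. The fibres may be empty or non-compact. A \emph{gauge transformation} of the family is a smooth map $g:E\to K$ whose support, the closure of $\{g\neq1\}$, is proper over $S$.

A \emph{$p$-simplex} $x=(E,A;g_1,\dots,g_p)$ is a family with $p$ gauge transformations, and $\supp x$ is the union of their supports. A \emph{morphism} $x'\to x$ over $f:S'\to S$ is an open embedding $E'\to f^*E$ over $S'$, with a lift to the spin structures, which preserves all the data and whose image contains $\supp f^*x$.
\end{definition}

Line bundles will be Hermitian and $\Z/2$-graded, that is, equipped with a locally constant parity. Their isomorphisms are unitary and even.

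\begin{definition}\label{def:anomaly}
A \emph{local anomaly} consists of the data (A1) and (A2), subject to (A3):
\begin{itemize}
\item[(A1)] A line bundle $L(A,g)$ over $S$ for each $1$-simplex $(E,A;g)$ over $S$, and an isomorphism $L(A',g')\to f^*L(A,g)$ for each morphism over $f$, compatibly with composition.
\item[(A2)] Isomorphisms $\mu:L(A,g)\otimes L(A^g,h)\to L(A,gh)$ which are associative, and natural for morphisms of $2$-simplices.
\item[(A3)] If $g$ and $h$ have disjoint supports, then $\mu(a\otimes b)=(-1)^{|a||b|}\mu(b\otimes a)$ for $a\in L(A,g)$ and $b\in L(A,h)$.
\end{itemize}
In (A3) we identify $L(A^g,h)$ with $L(A,h)$ by restricting to $E\setminus\supp g$, and likewise with $g$ and $h$ exchanged.

The anomaly is \emph{flat} if the line bundles are given flat connections which are preserved by all the isomorphisms. A \emph{deformation} is defined in the same way as an anomaly, with line bundles over $S\times\R$. Two anomalies are \emph{deformation equivalent} if they are isomorphic to the restrictions of a deformation to $0$ and $1$. We write $\An_n(K)$ for the set of equivalence classes.
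\end{definition}

\begin{remark}
For a closed $M$ and the families $M\times S$, axioms (A1) and (A2) give a smooth graded circle extension of the action groupoid $\cA\times\cG$. This is the form in which extensions of $\cG$ by $\Map(\cA,S^1)$ are treated in \cite[Section 5]{MW}. Axiom (A1) adds that the fibre over $(A,g)$ depends only on the geometry near $\supp g$. Axiom (A3) is the equal-time form of causality. The infinitesimal versions of both are evident for the Faddeev--Mickelsson cocycle, which is a multiple of $\int\mathrm{tr}\,A\,[dX,dY]$.
\end{remark}

Let $\cM_p(S)$ be the groupoid whose objects are the $p$-simplices over $S$ and whose arrows are the germs, along the support, of isomorphisms. By Lemma \ref{lem:stack} this defines a stack $\cM_p$. It is symmetric monoidal under disjoint union. The usual formulas for the nerve of an action groupoid make $\cM_\bullet$ a simplicial object; for example, $d_0(E,A;g_1,\dots,g_p)=(E,A^{g_1};g_2,\dots,g_p)$. A $0$-simplex has empty support, so $\cM_0$ is a point. We put
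\[
\cX_p:=\cM_p^{\rm gp},\qquad \cX:=|\cX_\bullet| .
\]

Let $\cL$ be the stack of line bundles, with the tensor product and the Koszul sign rule. Let $P$ be the spectrum of the corresponding groupoid of lines, with the discrete topology, so that $\underline P$ is the stack of flat line bundles. Finally, let $\cL'$ be the stack $S\mapsto\cL(S\times\R)$. The datum (A1) is the same as a morphism of stacks $L:\cM_1\to\cL$, and (A2) is an associative isomorphism $\mu:d_2^*L\otimes d_0^*L\to d_1^*L$ over $\cM_2$.

\begin{lemma}\label{lem:EH}
A pair $(L,\mu)$ satisfies \emph{(A3)} if and only if $L$ has a symmetric monoidal structure for which $\mu$ is monoidal. This structure is unique, and it is preserved by isomorphisms of pairs.
\end{lemma}

\begin{proof}
The product $\mu$ singles out an idempotent unit vector $u\in L(A,1)$. By associativity, left and right multiplication by $u$ are invertible idempotents, so $u$ is a two-sided unit.

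Let $x=(E,A;g)$ and $x'=(E',A';g')$ be $1$-simplices. Extend $g$ and $g'$ by $1$ to $E\sqcup E'$. Their product is the gauge transformation of $x\sqcup x'$, so $\mu$ gives an isomorphism
\[
\phi:L(x)\otimes L(x')\to L(x\sqcup x').
\]
It is natural, associative and unital. Any two gauge transformations with disjoint supports restrict to a pair of this kind. Hence $\phi$ is symmetric if and only if (A3) holds.

Assume (A3), and consider $2$-simplices $(E,A;g,h)$ and $(E',A';g',h')$. That $\mu$ is monoidal means that multiplying four elements over $g,h,g',h'$ in this order gives the same result as multiplying them in the order $g,g',h,h'$, up to the Koszul sign. This follows from associativity and from (A3) for $h$ and $g'$.

Conversely, let $\phi'$ be any monoidal structure for which $\mu$ is monoidal. Its unit is idempotent and therefore equals $u$. The same compatibility, for $h=1$ and $g'=1$, now reads $\phi'=\phi$. Since $\phi$ is defined in terms of $\mu$, it is preserved by isomorphisms.
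\end{proof}

\begin{proposition}\label{prop:maps}
The isomorphism classes of local anomalies, of flat local anomalies and of deformations are in natural bijection with $[\cX,\Sigma\cL]$, $[\cX,\Sigma\underline P]$ and $[\cX,\Sigma\cL']$, respectively.
\end{proposition}

\begin{proof}
The space $\Map(\cX,\Sigma\cL)$ is the homotopy limit of the cosimplicial space $Z^p=\Map(\cX_p,\Sigma\cL)$. Here $Z^0$ is contractible, and $\Omega Z^p$ is the groupoid of symmetric monoidal morphisms $\cM_p\to\cL$. In particular each $Z^p$ is a $2$-groupoid. A point of the homotopy limit therefore consists of a loop $L$ in $Z^1$ and a homotopy $d_2^*L\otimes d_0^*L\to d_1^*L$ in $Z^2$, subject to the associativity condition in $Z^3$. A path between two such points is an isomorphism of the loops which respects these homotopies. By Lemma \ref{lem:EH} these are the local anomalies and their isomorphisms. The other two cases are proved in the same way.
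\end{proof}

\section{The space of germs of gauge transformations}

The aim of this section is to compute the homotopy type of $\cX$. We regard $K^\bullet$ as the nerve of the group $K$, with realization $BK$, and define
\begin{equation}\label{eq:B}
\bB=\bB_n(K):=\bigl|\,[p]\mapsto(\bT_n\wedge K^p)_{\ge0}\,\bigr| .
\end{equation}
The terms are connective and the term with $p=0$ vanishes. Hence $\pi_j\bB=0$ for $j\le0$.

Let $x$ be a $p$-simplex over a closed manifold $S$. Its support is compact, and so it lies in the interior of a compact submanifold $W\subset E$ of codimension zero. With $q=\pi$, $f=(g_1,\dots,g_p)$ and $\xi=T_vE$ we obtain a formal family for $Y=K^p$.

\begin{lemma}\label{lem:h}
This construction is a bijection from the concordance classes in $\cM_p(S)$ to $[S,\Omega^\infty(\bT_n\wedge K^p)]$.
\end{lemma}

\begin{proof}
A concordance gives a bordism, so the map is well defined. Put $d=n+\dim S$. Metrics and potentials can always be chosen, or extended, by a partition of unity, and we do not mention them further.

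Let $(W,q,f,\xi)$ be a formal family. As $K^p$ is connected, we can deform $f$ so that it is smooth and equals $1$ near $\partial W$ and near a ball in each component of $W$. Removing these balls does not change the relative bordism class. Now $W$ has no closed component and has the homotopy type of a complex of dimension less than $d$. The stable isomorphism therefore comes from an actual isomorphism $TW\cong q^*TS\oplus\xi$. By the submersion theorem, the resulting epimorphism $TW\to q^*TS$ is homotopic on the interior $E$ of $W$ to the differential of a submersion $E\to S$. The homotopy identifies $T_vE$ with $\xi$. Since $f$ has compact support in $E$, we get a $p$-simplex in the given class. This proves surjectivity.

Suppose that $x_0$ and $x_1$ give bordant formal families $W_0$ and $W_1$. A bordism is a compact manifold $V$ with $\partial V=W_0\cup\partial'V\cup W_1$, carrying formal data over $S\times[0,1]$, with $f=1$ near $\partial'V$. We may assume that the data are products on collars of $W_0$ and $W_1$, that $f$ is smooth, and that $V\setminus(W_0\cup W_1)$ is mapped to $S\times(0,1)$. After removing balls as before, every component of the complement of the collars meets $\partial'V$. Then $V$ is built from the collars by handles of index at most $d$, while $TV$ has rank $d+1$. So the stable isomorphism comes from an actual one which is the given one on the collars.

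The relative submersion theorem now yields a submersion from the interior of $V$ to $S\times(0,1)$ which is the product map on smaller collars. Prolong the collars over $(-\infty,0]$ and $[1,\infty)$. The result is a submersion to $S\times\R$. The part of the support of $f$ outside the open collars is compact, so the whole support is proper over $S\times\R$. The fibres over $0$ and $1$ are the interiors of $W_0$ and $W_1$, which have the same germs as $x_0$ and $x_1$. Thus $x_0$ and $x_1$ are concordant.
\end{proof}

\begin{theorem}\label{thm:shape}
There is an equivalence of simplicial spectra $\Pi\cX_\bullet\simeq(\bT_n\wedge K^\bullet)_{\ge0}$ which induces the bijections of Lemma \ref{lem:h}. In particular $\Pi\cX\simeq\bB$.
\end{theorem}

\begin{proof}
We have to make the construction natural in $p$ and compatible with sums. Let $k_+=\{*,1,\dots,k\}$. Denote by $\cM_p(k_+)\simeq\cM_p^k$ the stack of $p$-simplices $x$ with a locally constant labelling $\kappa:\supp x\to\{1,\dots,k\}$. A pointed map $k_+\to l_+$ acts by relabelling, and by replacing the $g_i$ with $1$ where the new label is $*$. This is the $\Gamma$-object belonging to the disjoint union.

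A section of $\cD_p^N(k_+)$ is a section of $\cM_p(k_+)$ together with germs, along the support, of a fibrewise embedding $e:E\to\R^N$ and of a lift of its Gauss map which classifies the spin structure. We require the map
\[
(y,v)\mapsto(\pi(y),e(y)+v)\in S\times\R^N
\]
to be injective on the closed unit disc bundle of the normal bundle over $\supp x$. This condition is preserved by pull-back, by shrinking the support and by increasing $N$.

Define a map $S\times\R^N\to\mathrm{Th}_N\wedge K^p\wedge k_+$ by sending $(\pi(y),e(y)+v)$ to the point $v\wedge(g_1(y),\dots,g_p(y))\wedge\kappa(y)$, and all other points to the base point. It is continuous on the image of the disc bundle, which is closed and proper over $S$. The set where it differs from the base point is open in $S\times\R^N$, by invariance of domain. So it is continuous everywhere and defines a map $S\to\Omega^N(\mathrm{Th}_N\wedge K^p\wedge k_+)$. This is natural in $[p]$, $k_+$ and $N$, and we obtain maps of simplicial $\Gamma$-spaces
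\begin{equation}\label{eq:zigzag}
\Pi\cM_p(k_+)\longleftarrow\colim_N\Pi\cD^N_p(k_+)\longrightarrow\Omega^\infty(\bT_n\wedge K^p\wedge k_+).
\end{equation}

Let $S$ be closed. By \eqref{eq:conc} the left map is bijective on $[S,-]$. Indeed, embeddings exist for large $N$ and extend over concordances, by Whitney's theorem. The condition on the discs is achieved by multiplying $e$ with a large positive function on the base, and the lifts of the Gauss map form a contractible space. For $k=1$ the right map is then bijective on $[S,-]$ by Lemma \ref{lem:h}. In particular the monoid $\pi_0\Pi\cM_p$ is a group, so both outer terms of \eqref{eq:zigzag} are grouplike $H$-spaces.

A map into a grouplike $H$-space which is bijective on free homotopy classes of maps from all spheres is a weak equivalence, because the fundamental group of the target acts trivially on its homotopy groups. Hence the left map is an equivalence for all $k$, and the right map is one for $k=1$. All three terms satisfy the Segal condition, so the right map is an equivalence for all $k$. The spectrum associated with the $\Gamma$-space on the right is $(\bT_n\wedge K^p)_{\ge0}$. The last assertion follows since $\Pi$ preserves colimits.
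\end{proof}

\section{The classification of local anomalies}

Let $\cO$ be the sheaf of smooth real valued functions. The automorphisms $e^{2\pi if}$ of the trivial line bundle define a map $\Sigma\cO\to\cL$. We put $J:=(\Sigma^2I_\Z)_{\ge0}$. Its non-zero homotopy groups are $\pi_0=\Z/2$ and $\pi_2=\Z$.

\begin{lemma}\label{lem:exp}
We have $P\simeq(\Sigma I_{\R/\Z})_{\ge0}$. There is a cofibre sequence $\Sigma\cO\to\cL\to\underline J$, and its connecting map is the composite $\underline J\to\Sigma^2\underline\R\to\Sigma^2\cO$, where the first arrow is induced by $I_\Z\to H\R$.
\end{lemma}

\begin{proof}
The identification $\pi_1P=S^1\cong\R/\Z$ defines a map $P\to\Sigma I_{\R/\Z}$ which is bijective on $\pi_1$. It is also bijective on $\pi_0=\Z/2$, because multiplication by the Hopf map $\eta$ sends a line to the symmetry of its square, which is $-1$ for an odd line. This gives the first claim. It follows that the cofibre of the exponential map $\Sigma H\R\to P$ is $J$.

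The two maps $\Sigma\underline\R\to\underline P\to\cL$ and $\Sigma\underline\R\to\Sigma\cO\to\cL$ agree. The resulting square is a pushout, since $\underline P\to\cL$ is an isomorphism on the sheaf $\pi_0$ and $\cO/\underline\R\cong C^\infty(-,S^1)/\underline{S^1}$. Hence $\Sigma\cO\to\cL$ has the same cofibre as $\Sigma\underline\R\to\underline P$, and the connecting map factors as stated.
\end{proof}

By Theorem \ref{thm:shape}, and since $\pi_j\bB=0$ for $j\le 0$, we have $[\cX,\Sigma\underline J]=[\bB,\Sigma J]=I^3(\bB)$. Lemma \ref{lem:exp} thus gives an exact sequence
\begin{equation}\label{eq:les}
[\cX,\Sigma^2\cO]\longrightarrow[\cX,\Sigma\cL]\stackrel{c}{\longrightarrow}I^3(\bB)\longrightarrow[\cX,\Sigma^3\cO],
\end{equation}
in which the last map factors through $\mathrm H^3(\bB,\R)=[\cX,\Sigma^3\underline\R]$. The next result is the only place where it matters that the extensions are allowed to depend on $A$ and on the metric.

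\begin{proposition}\label{prop:exist}
The map $\mathrm H^3(\bB,\R)\to[\cX,\Sigma^3\cO]$ is zero.
\end{proposition}

\begin{proof}
We first find generators. The skeleta of $\bB$ give a spectral sequence converging to $\mathrm H^*(\bB,\R)$, concentrated in $p\ge1$ and $q\ge0$, with
\[
\mathrm E_1^{p,q}=\Hom(\pi_q\Pi\cX_p,\R)=\bigoplus_{a+b=n+q}\mathrm H^a(B\Spin(n),\R)\otimes\widetilde{\mathrm H}^b(K^p,\R).
\]
The algebra $\mathrm H^*(K,\R)$ is exterior on primitive classes $z_i$, and each $z_i$ is the transgression of an invariant polynomial $c_i$ on $\mathfrak k$ \cite{Bo}. The first differential is that of the cobar complex of $\mathrm H^*(K,\R)$, whose cohomology is the polynomial algebra on the $z_i$. So in total degree three the page $\mathrm E_2$ is spanned by the elements
\begin{equation}\label{eq:gen}
u\otimes z_{i_1}\otimes\dots\otimes z_{i_p},\qquad p\in\{1,2,3\},\quad u\in\mathrm H^*(B\Spin(n),\R),
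\end{equation}
of degree $n+3-p$. It is enough to find, for each of them, a class of filtration $p$ with this leading term which maps to zero in $[\cX,\Sigma^3\cO]$.

A \emph{completion} of a family is a pair $(\tilde A,\nabla)$. Here $\tilde A\in\Omega^1(E,\mathfrak k)$ extends $A$, and $\nabla$ is a metric connection on $T_vE$ which restricts to the Levi-Civita connection on each fibre. Completions exist and form an affine space, on which gauge transformations act affinely. Let $\CS_i$ be the Chern--Simons form of $c_i$, and put
\[
\beta_i(\tilde A,g):=\CS_i(\tilde A^g)-\CS_i(\tilde A).
\]
This form is closed and vanishes outside $\supp g$. With $u(\nabla)$ the Chern--Weil form of $u$, we define
\[
\gamma:=u(\nabla)\wedge\beta_{i_1}(\tilde A,g_1)\wedge\beta_{i_2}(\tilde A^{g_1},g_2)\wedge\dots\wedge\beta_{i_p}(\tilde A^{g_1\cdots g_{p-1}},g_p).
\]
Then $d\gamma=0$. For the simplicial coboundary $\delta$ we have $\beta_i=\delta\CS_i$. So $\gamma$ is a cup product of cocycles, and $\delta\gamma=0$.

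Let $\cM_{p,m}$ be the stack of $p$-simplices with germs of $m+1$ completions. For fixed $p$ this is the \v Cech nerve of the epimorphism $\cM_{p,0}\to\cM_p$, so $|\cM_{p,\bullet}|\simeq\cM_p$. Geometric realizations of $E_\infty$-monoids are formed on the underlying sheaves, and group completion preserves colimits. Hence $\cX=\colim_{p,m}\cM_{p,m}^{\rm gp}$. A differential form on $\cM_{p,m}$ which is additive for disjoint unions is a map out of $\pi_0\cM_{p,m}^{\rm gp}$. A total cocycle of degree three made of such forms therefore defines an element of $[\cX,\Sigma^3\Omega^\bullet]=\mathrm H^3(\bB,\R)$. Its image in $[\cX,\Sigma^3\cO]$ is represented by its components of form degree zero.

Interpolate affinely between the $m+1$ completions, and evaluate $\gamma$ on $E\times\Delta^m$. Integration over the fibres gives additive forms
\[
\omega_m:=\int_{(E\times\Delta^m)/S}\gamma\ \in\ \Omega^{3-p-m}(S)
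\]
on $\cM_{p,m}$. We have $\delta\omega_m=0$, and by Stokes' theorem $d\omega_m$ is, up to sign, the \v Cech coboundary of $\omega_{m-1}$. So with suitable signs the $\omega_m$ form a total cocycle $\omega$, which is concentrated in simplicial degree $p$.

The class of $\omega$ has filtration $p$. Its leading term assigns to a $p$-simplex over the sphere $S^{3-p}$ (a point, if $p=3$) the number $\int_E\gamma$. Scaling $\tilde A$ to zero shows that $\beta_i(\tilde A,g)$ represents $g^*z_i$ in cohomology with compact supports. So this number is the characteristic number of $u(T_vE)\,g_1^*z_{i_1}\cdots g_p^*z_{i_p}$, and the leading term is \eqref{eq:gen}.

It remains to look at the function $\omega_{3-p}$. Its value at $s\in S$ is an integral over $E_s\times\Delta^{3-p}$. All completions agree on the fibre $E_s$, so the integrand is pulled back from $E_s$. For $p=1,2$ the integral therefore vanishes. For $p=3$ we have $\omega_0=\delta\theta$, where
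\[
\theta(E,A;g_1,g_2):=\int_{E/S}u(\nabla)\wedge\CS_{i_1}(\tilde A)\wedge\beta_{i_2}(\tilde A,g_1)\wedge\beta_{i_3}(\tilde A^{g_1},g_2).
\]
This smooth additive function does not depend on the completion, for the same reason. So its \v Cech coboundary vanishes, and $\omega_0$ is a total coboundary with values in $\cO$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a compact connected Lie group and $n\geq1$. Then the following assertions hold:
\begin{itemize}
\item[(a)] The map $c$ of \eqref{eq:les} induces a bijection $\An_n(K)\to I^3(\bB_n(K))$.
\item[(b)] The isomorphism classes of flat local anomalies are in bijection with $\Hom(\pi_2\bB_n(K),\R/\Z)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We identify anomalies with $[\cX,\Sigma\cL]$ by Proposition \ref{prop:maps}. The map $c$ is surjective by \eqref{eq:les} and Proposition \ref{prop:exist}. Since $\underline J(S\times\R)\simeq\underline J(S)$, the two restrictions $\cL'\to\cL$ become homotopic after composing with $\cL\to\underline J$. So $c$ takes the same value on deformation equivalent anomalies.

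Conversely, suppose that $c(L_0)=c(L_1)$. By \eqref{eq:les} the difference $L_1-L_0$ is the image of some $\nu\in[\cX,\Sigma^2\cO]$. Let $t$ be the coordinate on $\R$. The automorphisms $e^{2\pi itf}$ define a map $\Sigma\cO\to\cL'$ which restricts to zero at $t=0$ and to the exponential map at $t=1$. Add the image of $\nu$ under this map to the constant deformation $L_0$. The result is a deformation from $L_0$ to $L_1$.

(b) By Proposition \ref{prop:maps}, Theorem \ref{thm:shape} and Lemma \ref{lem:exp}, this set is $[\bB,\Sigma P]=[\bB,\Sigma^2I_{\R/\Z}]$.
\end{proof}

From now on we regard $\An_n(K)$ as a group, with the addition induced by the tensor product.

\section{The transgression map}

If the truncation in \eqref{eq:B} is omitted, one obtains $\bT_n\wedge BK$. So there are natural maps
\begin{equation}\label{eq:compare}
\bB_n(K)\longrightarrow\bT_n\wedge BK\longrightarrow\Sigma^{-n}M\Spin\wedge BK .
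\end{equation}
By Theorem \ref{thm:main} they define a \emph{transgression map}
\[
\tau:I^{n+3}(M\Spin\wedge BK)\longrightarrow\An_n(K),
\]
whose source is the Anderson dual of the reduced spin bordism of $BK$. Let $\bF=|(\bT_n\wedge K^\bullet)_{<0}|$ be the cofibre of the first map in \eqref{eq:compare}.

\begin{lemma}\label{lem:F}
If $K$ is $(r-1)$-connected, then $\pi_j\bF=0$ for $n\le r(j+1)$. If $K$ is simply connected and $n=10$, then $\pi_2\bF$ is free.
\end{lemma}

\begin{proof}
The skeleta of $\bF$ give a spectral sequence converging to $\pi_{p+q}\bF$. In normalized form its first page is $\mathrm E^1_{p,q}=\pi_q(\bT_n\wedge K^{\wedge p})$ for $q<0$, and zero for $q\ge0$. A non-zero term of total degree $j$ thus has $p\ge j+1$ and $n+j-p\ge rp$. These inequalities give $n\ge r(j+1)+1$.

A simply connected $K$ is $2$-connected and $\pi_3K$ is free, so we may take $r=3$. For $n=10$ the only term of total degree two is $\mathrm E^1_{3,-1}=(\pi_3K)^{\otimes3}$. All terms of total degree three vanish. Hence $\pi_2\bF$ is a subgroup of a free abelian group.
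\end{proof}

\begin{theorem}\label{thm:bordism}
Let $K$ be compact and simply connected. Then the following assertions hold:
\begin{itemize}
\item[(a)] The map $\tau$ is an isomorphism for $n\le10$. In particular, the sequence \eqref{eq:intro} is exact in this range.
\item[(b)] The map $\tau$ is surjective for $n\le12$. It is not injective for $K=SU(2)$ and $n=11$.
\item[(c)] The map $\pi_2\bB_n(K)\to\Os_{n+2}(BK)$ is injective for $n\le12$ and bijective for $n\le9$. So for $n\le9$ flat local anomalies are classified up to isomorphism by $\Hom(\Os_{n+2}(BK),\R/\Z)$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $BK$ is $3$-connected, the cofibre of the second map in \eqref{eq:compare} has cells only in dimensions at least five. That map is therefore an isomorphism on $\pi_j$ for $j\le3$, and by \eqref{eq:uct} also on $I^3$. For the first map we have the exact sequence
\[
I^3(\bF)\to I^3(\bT_n\wedge BK)\to I^3(\bB)\to I^4(\bF).
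\]
By Lemma \ref{lem:F}, $\pi_3\bF=\pi_4\bF=0$ for $n\le12$, and so $I^4(\bF)=0$. The group $\pi_2\bF$ vanishes for $n\le9$ and is free for $n=10$, and so $I^3(\bF)=0$ for $n\le10$. This proves (a) and the first half of (b). Part (c) follows from the same vanishing and Theorem \ref{thm:main}(b).

Now let $K=SU(2)$ and $n=11$, so that $BK=\mathbb{HP}^\infty$. The group $\Os_{13}(\mathbb{HP}^\infty)=\Os_{13}(\mathbb{HP}^3)$ is finite. Collapsing $\mathbb{HP}^2$ gives a character
\[
\chi:\Os_{13}(\mathbb{HP}^3)\to\Os_{13}(S^{12})=\Z/2 .
\]
It is non-zero on $\mathbb{HP}^3\times S^1$, where the circle has its non-bounding spin structure. So it defines a non-zero element of $\Ext(\Os_{13}(BK),\Z)$. On the other hand, $\pi_2\bB$ comes from the simplicial $2$-skeleton of $\bB$. The simplicial $2$-skeleton of $BK$ has dimension eight and can be deformed into $\mathbb{HP}^2$. Thus $\chi$ vanishes on $\pi_2\bB$, and the element it defines lies in the kernel of $\tau$.
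\end{proof}

\begin{remark}
For $r=1$, Lemma \ref{lem:F} shows that $\An_n(K)\cong I^3(\bT_n\wedge BK)$ for every compact connected $K$ when $n\le3$. This covers, for example, the gauge group of the Standard Model in three space dimensions. If $K$ is not simply connected, however, $\bT_n$ cannot always be replaced by $\Sigma^{-n}M\Spin$. For instance, $\bT_1=\Sigma^{-1}\Sigma^\infty\mathbb{RP}^\infty_+$, so that $\pi_2(\bT_1\wedge BU(1))$ contains a summand $\Z/2$, whereas $\Os_3(BU(1))=0$.
\end{remark}

\section{Gauge theory applications}

In this section $K$ is simply connected.

\subsection{Gerbes over the moduli space}

Let $M$ be a closed Riemannian spin $n$-manifold. A local anomaly restricts to a graded gerbe over the quotient stack of $\cA$ by $\cG$, which has the homotopy type $B\cG$. The class of this gerbe is an element of $[\Sigma^\infty B\cG,\Sigma J]=I^3(\Sigma^\infty B\cG)$. It records the grading, in $\mathrm H^1(B\cG,\Z/2)$, and the Dixmier--Douady class, in $\mathrm H^3(B\cG,\Z)$. Restriction to based gauge transformations gives the gerbes over the moduli spaces considered in \cite{MW}. Let $\mathrm{ev}:M_+\wedge B\cG\to BK$ be the evaluation map, and $[M]$ the fundamental class in spin bordism.

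\begin{corollary}\label{cor:gerbes}
Let $n\le12$. An element of $I^3(\Sigma^\infty B\cG)$ is the class of a local anomaly if and only if it is a slant product $\mathrm{ev}^*\alpha/[M]$ with $\alpha\in I^{n+3}(M\Spin\wedge BK)$.
\end{corollary}

\begin{proof}
The families $M\times S$ define a simplicial map $\cA\times\cG^\bullet\to\cM_\bullet$. A fixed embedding of $M$, with a normal tube of radius one, lifts it to $\cD^N_\bullet$. By the construction in Theorem \ref{thm:shape}, the induced map $\cG^p\to\Omega^\infty(\bT_n\wedge K^p)$ is the Pontryagin--Thom collapse of $M$ followed by evaluation. After realization, the anomaly $\tau(\alpha)$ therefore has the class $\mathrm{ev}^*\alpha/[M]$. Since $\tau$ is surjective, the claim follows.
\end{proof}

For $n\le10$ we call the image of an anomaly in $\Hom(\Os_{n+3}(BK),\Z)$ its \emph{anomaly polynomial}. It is a real polynomial of degree $n+3$ in the Pontryagin classes and the characteristic classes of $K$. By the proof above, the real Dixmier--Douady class is the integral over $M$ of this polynomial for the universal bundle. For chiral fermions a formula of this form is obtained in \cite{CMM} from the families index theorem. Here it holds for every local anomaly.

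\subsection{Space dimension at most three}

For $j\le6$ the Hurewicz map
\[
\pi_{j-1}(K)=\pi_j(BK)\to\Os_j(BK)
\]
is an isomorphism. Indeed, $BK$ is $3$-connected, so $\pi_j(BK)$ is stable in this range by the Freudenthal theorem, and the cofibre of the unit of $M\Spin$ has cells only in dimensions at least four. Theorem \ref{thm:bordism} now gives $\An_1(K)\cong\Hom(\pi_3K,\Z)=\mathrm H^4(BK,\Z)$, in agreement with \cite[Section 4]{MW}. It also gives $\An_2(K)=0$, since $\pi_3K$ is free and $\pi_4K$ is finite.

\begin{theorem}\label{thm:three}
Let $K$ be simple and simply connected. Then
\[
\An_3(K)\cong\begin{cases}\Z&\text{if }K\cong SU(N),\ N\ge3,\\ \Z/2&\text{if }K\cong Sp(N),\ N\ge1,\\0&\text{otherwise.}\end{cases}
\]
In the first case a generator has the anomaly polynomial $\mathrm{ch}_3$ of the defining representation, which is the polynomial of the Faddeev--Mickelsson anomaly. In the second case the generator is flat and is given by the non-zero character of $\Os_5(BK)$, which is Witten's invariant. For a product of simple groups, $\An_3$ is the direct sum of the groups belonging to the factors.
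\end{theorem}

\begin{proof}
The sequence \eqref{eq:intro} becomes
\[
0\to\Ext(\pi_4K,\Z)\to\An_3(K)\to\Hom(\pi_5K,\Z)\to0,
\]
which also gives the last statement. The group $\pi_4K$ is $\Z/2$ for $Sp(N)$ and is zero for all other simple $K$. The group $\pi_5K$ is $\Z$ for $SU(N)$ with $N\ge3$, and is finite otherwise \cite{Mim}. By Bott's integrality theorem, $\mathrm{ch}_3$ takes the value $\pm1$ on a generator of $\pi_6(BSU(N))$. The statement about $Sp(N)$ follows from Theorem \ref{thm:bordism}(c).
\end{proof}

\begin{remark}
The grading in (A3) cannot be dispensed with. The generator of $\pi_4Sp(N)$ is the product of $\eta$ with the generator of $\pi_3Sp(N)$. For Witten's anomaly the line over a gauge transformation of degree one is therefore odd, and two such transformations with disjoint supports anticommute. This is the sign which Finkelstein and Rubinstein found for kinks \cite{FR}.
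\end{remark}

\subsection{Global anomalies and homotopy groups}

The group of compactly supported gauge transformations of $\R^n$ has the fundamental group $\pi_{n+1}(K)=\pi_{n+2}(BK)$. Each character of it defines a flat central extension of the identity component, by pushing out the universal covering. Conversely, a flat local anomaly has a holonomy character on this group.

\begin{corollary}\label{cor:homotopy}
Let $n\le12$. A character of $\pi_{n+1}(K)$ is the holonomy of a flat local anomaly if and only if it vanishes on the kernel of the Hurewicz map $\pi_{n+2}(BK)\to\Os_{n+2}(BK)$.
\end{corollary}

\begin{proof}
A loop of gauge transformations defines an element of $\pi_1\Pi\cX_1$. Through the inclusion $\Sigma\,\Pi\cX_1\to\bB$ of the $1$-skeleton, it gives an element of $\pi_2\bB$. The holonomy is, up to sign, the value on this element of the character in Theorem \ref{thm:main}(b). By the Pontryagin--Thom construction, the image of this element in $\Os_{n+2}(BK)$ is, up to sign, the Hurewicz image of the loop. Now $\pi_2\bB$ injects into $\Os_{n+2}(BK)$ by Theorem \ref{thm:bordism}(c), and characters extend from subgroups.
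\end{proof}

\begin{example}
Let $n=5$ and $K=SU(2)$, $SU(3)$ or $G_2$. Then $\pi_6K$ is cyclic of order $12$, $6$ or $3$, and these groups were long taken to signal global anomalies in six dimensions \cite{EN}. However, $\Omega_7^{\Spin}(BK)=0$ in all three cases \cite{DL,LT}. Hence none of the non-trivial flat extensions defined by $\pi_6K$ comes from a flat local anomaly. Moreover, by \eqref{eq:intro} every local anomaly for these groups is determined up to deformation by its polynomial, whether or not it is produced by fermions.
\end{example}

\appendix
\section{Gluing of germs}

We use the following standard fact \cite[Th\'eor\`eme II.3.3.1]{Go}: a section of a sheaf of sets over a closed subset of a paracompact space extends to a neighbourhood.

\begin{lemma}\label{lem:stack}
For each $p$, the functor $\cM_p$ is a stack.
\end{lemma}

\begin{proof}
Let $(S_i)$ be an open cover of $S$. Compatible arrows over the $S_i$ between two $p$-simplices form a section, over the support of the first one, of the sheaf of local isomorphisms. This section extends to a neighbourhood. The extension is a local diffeomorphism which maps one support homeomorphically onto the other, so it is a diffeomorphism between smaller neighbourhoods. Hence arrows glue, and they clearly do so uniquely.

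Now let $x_i$ be $p$-simplices over the $S_i$, with total spaces $E_i$, and with arrows on the overlaps which satisfy the cocycle condition. As $S$ is finite-dimensional, we may replace the cover by a finite one, each member of which is a disjoint union of open subsets of the $S_i$. The supports glue to a space $C$ which is proper over $S$. Choose embeddings $e_i$ of the $E_i$ into Euclidean spaces, and a partition of unity $(\lambda_i)$ on $S$ subordinate to the cover. Then
\[
(\pi,\lambda_1e_1,\dots,\lambda_ke_k)
\]
is a well-defined germ of an immersion along $C$, and it embeds $C$ as a closed subset of some $S\times\R^N$. At each point of $C$ it determines the germ of a submanifold, with an orientation, a metric, a potential and $p$ maps to $K$. By the fact quoted above, these germs come from a submanifold $E\supset C$ carrying such data. After shrinking $E$, the projection to $S$ is a submersion and the support is $C$. Finally, the spin structures define a double covering of the frame bundle over $C$. Since \v Cech cohomology with coefficients in $\Z/2$ is continuous, it extends to a spin structure on a neighbourhood of $C$. This gives a $p$-simplex over $S$ which induces the given gluing datum.
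\end{proof}

\end{document}
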